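\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vf}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\MA}{\widetilde M^{\infty,\cA}}

\begin{document}

\title[Almost diagonalization and inversion]
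{Almost diagonalization and inversion in generalized Sj\"ostrand
classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gr\"ochenig and Rzeszotnik attached a symbol class to each solid
convolution algebra $\cA$ on a lattice. They proved that its Weyl
operators are characterized by almost diagonalization, are bounded on
modulation spaces, form a Banach algebra, and are closed under
inversion whenever $\cA$ is. We give a short proof of all four
statements for arbitrary $\cA$. The first three come from one
reproducing formula. The fourth comes from one commutator inequality
with exponential weights, which bounds the inverse by an explicit
Neumann series in $\cA$. The algebra property and the inversion theorem
no longer depend on the existence of a Gabor frame.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about Weyl operators whose symbols are measured by decay
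in phase space. The subject began with Sj\"ostrand
\cite{Sjo94,Sjo95}, who found a class of non-smooth symbols whose
operators form an inverse-closed subalgebra of $\cB(L^2)$. Gr\"ochenig
\cite{G06} characterized these operators by the decay of their Gabor
matrices. Gr\"ochenig and Rzeszotnik \cite{GR} then allowed the decay
to be prescribed by any solid involutive convolution algebra $\cA$ on a
lattice $\La\subset\rdd$. This leads to a symbol class $\MA$, which is
Sj\"ostrand's class when $\cA=\ell^1$.

We reprove their results in full generality. Write $\pi(z)$ for the
time-frequency shifts, $V_g$ for the short-time Fourier transform, and
$W(\cA)$ for the space of functions whose local suprema lie in $\cA$.

\medskip
\textbf{Theorem A.} (Almost diagonalization) \emph{Let $g\ne0$ and
$V_gg\in W(\cA)$. Then $\sigma\in\MA$ exactly when
\[
|\lan\sigma^w\pi(z)g,\pi(w)g\ran|\le H(w-z)\qquad(w,z\in\rdd)
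\]
for some $H\in W(\cA)$. If $g$ generates a tight Gabor frame over
$\La$, it is enough to have such a bound for $w,z\in\La$, with
$H\in\cA$.}

\medskip
\textbf{Theorem B.} (Boundedness) \emph{Operators with symbols in $\MA$
are bounded on $L^2(\rd)$, and on the modulation space $M(\cY)$ of each
solid sequence space $\cY$ on which $\cA$ acts by convolution.}

\medskip
\textbf{Theorem C.} (Algebra Property) \emph{These operators form a
Banach algebra.}

\medskip
\textbf{Theorem D.} (Inverse-Closedness) \emph{If $\cA$ is
inverse-closed in $\cB(\ell^2(\La))$, then this algebra is
inverse-closed in $\cB(L^2(\rd))$.}

\medskip
Theorem A is the main theorem of \cite{GR}, and Theorem D is the one
with the hardest proof. Our proof of Theorem A keeps the mechanism of
\cite{G06,GR}, which is to insert a reproducing formula on both sides
of the operator. We treat the lattice and the whole phase space as two
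instances of one measure space. Changing the window and passing from
the lattice to the continuum then become the same product of three
kernels. This replaces the lemmas of \cite{GR} on admissible symbol
windows, the formula for the short-time Fourier transform of a Wigner
distribution, and the construction of $H$.

Our proof of Theorem D differs from that of \cite{GR}. The core of this
theorem is a Wiener lemma for matrices, which for $\cA=\ell^1$ goes back to
Gohberg, Kaashoek and Woerdeman \cite{GKW}, Baskakov \cite{Bas},
Kurbatov \cite{Kur} and Sj\"ostrand \cite{Sjo95}; see the survey
\cite{SS}. Three earlier methods should be compared with ours.
\begin{itemize}
\item The method of Bochner and Phillips \cite{BP} uses operator-valued
Fourier series, maximal left ideals and Schur's lemma. It is the method
of \cite{GR}, where it is followed by a contour integral for a
pseudo-inverse, and also of \cite{CG,KB}.
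\item Sj\"ostrand \cite{Sjo95} commutes the matrix with a partition of
unity on a coarse scale and estimates the interaction of every pair of
pieces. See also \cite{GPT}.
\item Jaur\'e \cite[Proposition~5.1 and Theorem~B]{Jau} has recently
computed the $\ell^1$ spectral radius, on a large class of groups, by
splitting off a tail, expanding powers into words, and counting the
support of each word. On a lattice this is the shortest earlier
argument we know for $\cA=\ell^1$. To reach Theorem D from it, one must
still pass to $T^*T$, select a high power, and transfer the result from
$\ell^1$ to $\cA$.
\end{itemize}
Our argument is closest to Sj\"ostrand's, and the idea of absorbing a
small commutator is his. We replace the partition of unity by all
translates of one slowly decaying exponential $\psi$. Exponential
weights are familiar from Combes and Thomas \cite{CT} and Jaffard
\cite{Jaf}, who apply them to exponentially localized operators. What
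makes them work here, where the decay is merely summable, is the
inequality
\[
|\psi(\alpha)-\psi(\alpha+\nu)|
\le(1-\psi(\nu))\,(\psi(\alpha)+\psi(\alpha+\nu)).
\]
It bounds the commutator by the very quantities being estimated, with
coefficients that lie in $\cA$ by solidity. The outcome is a scalar
inequality $u\le v+p*u$ with $p\in\cA$ and $\|p\|_1<1$, and iterating it
finishes the proof. The argument applies to the given operator and the
given algebra directly. It involves no truncation, no powers of the
operator, and no earlier form of Wiener's lemma. We are not aware of it
in the literature.

Section 2 recalls the textbook facts that we use. Section 3 proves the
Wiener lemma, Section 4 proves Theorem A, and Section 5 proves Theorems
B, C and D. The Appendix is not needed for these proofs. It discusses
the hypothesis of Theorem D and corrects one criterion for it given in
\cite{GR}. Statement numbers in \cite{GR} refer to the arXiv version.

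\section{Preliminaries}

Fix a lattice $\La\subset\rdd$ with basis $e_1,\dots,e_{2d}$, and let
$Q=\{\sum t_ie_i:0\le t_i<1\}$. For $z\in\rdd$ let $[z]$ be the lattice
point with $z\in[z]+Q$. The letter $X$ stands either for $\rdd$ with
the measure $dm=dz/|Q|$, or for $\La$ with counting measure, also
written $m$. In both cases \emph{every cell $X\cap(\la+Q)$ has measure
one}. We write $\lan z\ran=(1+|z|^2)^{1/2}$.

\textbf{Time-Frequency Shifts.} For $z=(x,\xi)$ let
$\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and
$V_gf(z)=\lan f,\pi(z)g\ran$. Then
$|\lan\pi(z)f,\pi(w)g\ran|=|V_gf(w-z)|$, and functions in $L^2(\rd)$
satisfy the orthogonality relation \cite[Section~3.2]{book}
\begin{equation}\label{orth}
\int_{\rdd}\lan f,\pi(u)g\ran\lan\pi(u)\gamma,f'\ran\,du
=\lan f,f'\ran\lan\gamma,g\ran .
\end{equation}
Call $(g,X)$ a \emph{Parseval pair} if $V_g:L^2(\rd)\to L^2(X)$ is an
isometry. For $X=\rdd$ this means $\|g\|_2^2=|Q|$. For $X=\La$ it means
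that $\{\pi(\la)g\}_{\la\in\La}$ is a tight Gabor frame with constant
one. Let $\vf$ be the positive multiple of $e^{-\pi|t|^2}$ for which
$(\vf,\rdd)$ is a Parseval pair. Then
$|V_\vf\vf(z)|=|Q|e^{-\pi|z|^2/2}$.

\textbf{Modulation Spaces.} For $s\ge0$ let $M^1_s\subset L^2(\rd)$ be
the Banach space with norm $\int|V_\vf f(z)|\lan z\ran^s\,dz$. The
following facts are in \cite[Chapters~11 and~12]{book}. The Schwartz
space $\cS$ is dense in each $M^1_s$, and these norms define its
topology. The shifts $\pi(z)$ act strongly continuously on $M^1_s$,
with norm $O(\lan z\ran^s)$. For $f,g\in M^1_s$ one has
$\sum_\la\lan\la\ran^s\sup_{\la+Q}|V_gf|<\infty$. Hence, for a Parseval
pair $(g,X)$ and $f,g\in M^1_s$, the expansion
\begin{equation}\label{expand}
f=\int_X V_gf(z)\,\pi(z)g\,dm(z)
\end{equation}
converges absolutely in $M^1_s$.

\textbf{Weyl Calculus.} The Weyl operator of $\sigma\in\cS'(\rdd)$ is
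given by $\lan\sigma^wf,f'\ran=\lan\sigma,W(f',f)\ran$, where
\[
W(f',f)(x,\xi)=\int_{\rd}f'(x+\tfrac t2)\,\overline{f(x-\tfrac t2)}\,
e^{-2\pi it\cdot\xi}\,dt .
\]
By the kernel theorem, every continuous operator $\cS\to\cS'$ is
$\sigma^w$ for exactly one $\sigma$. For $T=\sigma^w$ put
\[
K^g_T(w,z)=\lan T\pi(z)g,\pi(w)g\ran .
\]
This pairing needs a meaning when $g\notin\cS$. Whenever we write it,
it is understood that, for some $s$, we have $g\in M^1_s$ and the form
$\lan Tf,f'\ran$ extends boundedly to $M^1_s\times M^1_s$. This is
automatic for $g\in\cS$ and any $\sigma\in\cS'$. It also holds for
$g\in M^1_0$ if $T$ is bounded on $L^2$, or more generally if $\sigma$
lies in the dual $M^\infty$ of $M^1_0(\rdd)$, as is assumed in
\cite[Lemma~3.1]{G06}. For a Parseval pair $(g,X)$ and $f,f'\in M^1_s$,
two applications of \eqref{expand} give
\begin{equation}\label{repr}
\lan Tf,f'\ran=\int_X\int_X K^g_T(w,z)\,V_gf(z)\,
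\overline{V_gf'(w)}\,dm(z)\,dm(w).
\end{equation}

Finally, let $j(\zeta_1,\zeta_2)=(\zeta_2,-\zeta_1)$. The substitution
$t\mapsto t+w_1-z_1$ in the integral defining $W$ shows that
\begin{equation}\label{cov}
W(\pi(w)g,\pi(z)g)(u)=e^{\pi i(w_1-z_1)\cdot(w_2+z_2)}\,
e^{2\pi i\,j(w-z)\cdot u}\,W(g,g)\big(u-\tfrac{w+z}2\big).
\end{equation}

\section{Discrete Banach Algebras}

As in \cite{GR}, $\cA$ is a Banach space of sequences on $\La$ that
contains every unit sequence $\delta_\la$ and satisfies
\[
\|a*b\|_\cA\le\|a\|_\cA\|b\|_\cA,\qquad \|a^*\|_\cA=\|a\|_\cA,
\qquad\text{where }a^*(\la)=\overline{a(-\la)}.
\]
It is \emph{solid}: if $|a|\le|b|$ and $b\in\cA$, then $a\in\cA$ and
$\|a\|_\cA\le\|b\|_\cA$. We do not assume that finitely supported
sequences are dense.

\begin{lemma}\label{l1}
We have $\|a\|_1\le\|a\|_\cA$ for all $a\in\cA$. Moreover,
$(e^{-\varepsilon|\la|^2})_{\la\in\La}\in\cA$ for every $\varepsilon>0$.
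\end{lemma}

\begin{proof}
The weight $\omega(\la)=\|\delta_\la\|_\cA$ is even and
submultiplicative, so $1\le\omega(\la)\le Ce^{C|\la|}$. By the upper
bound, $\sum e^{-\varepsilon|\la|^2}\delta_\la$ converges in $\cA$. By
the lower bound and solidity, $\|a\|_\infty\le\|a\|_\cA$. If $a\ge0$ is
finitely supported, then $a^{*n}$ is supported on $O(n^{2d})$ points,
so
\[
\|a\|_1^n=\|a^{*n}\|_1\le O(n^{2d})\,\|a\|_\cA^n .
\]
Take $n$-th roots, and apply the result to the truncations of $|a|$.
\end{proof}

We will use the hypothesis of Theorem D only through the following
condition on Neumann series:
\begin{equation}\label{N}
p\in\cA,\quad p\ge0,\quad\|p\|_1<1
\quad\Longrightarrow\quad\sum_{n\ge0}p^{*n}\in\cA. \tag{N}
\end{equation}
It holds if $\cA$ is inverse-closed in $\cB(\ell^2)$, because
convolution with this sum is the inverse on $\ell^2$ of convolution
with $\delta_0-p$.

\begin{definition}\label{block}
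Let $\cH=\bigoplus_{\la\in\La}\cH_\la$ be an orthogonal sum of Hilbert
spaces. For $f\in\cH$ let $|f|$ be the sequence $|f|(\la)=\|f_\la\|$.
An operator $U\in\cB(\cH)$ is \emph{dominated by} $h\in\cA$ if its
blocks satisfy $\|U_{\la\mu}\|\le h(\la-\mu)$. The dominated operators
on $\ell^2(\La)$ form the matrix algebra $\cC_\cA$.
\end{definition}

The next theorem is the key step.

\begin{theorem}\label{key}
Assume \eqref{N}. Let $U$ be dominated by $h\in\cA$, and suppose that
$\|f\|\le\kappa\|Uf\|$ for all $f\in\cH$. Then there is a nonnegative
$c\in\cA$, depending only on $h$ and $\kappa$, such that
\[
|f|\le c*|Uf|\qquad\text{for all }f\in\cH .
\]
\end{theorem}

\begin{proof}
Let $\rho(\sum n_ie_i)=\sum|n_i|$. For $0<r<1$ put
\[
\psi(\nu)=r^{\rho(\nu)},\qquad a=\kappa\,(1-\psi)\,h,\qquad
p=a+\|a\|_1\delta_0 .
\]
By dominated convergence we can fix $r$ so that $\|p\|_1<1$. By
solidity, $p\in\cA$. Also $\psi\in\cA$, since $\psi$ is at most the
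convolution product of the $4d$ sequences
$\sum_{n\ge0}(r\delta_{\pm e_i})^{*n}$, which lie in $\cA$ by
\eqref{N}. The smaller of $\psi(\alpha)$ and $\psi(\alpha+\nu)$ is at
least $\psi(\nu)$ times the larger, so
\begin{equation}\label{two}
|\psi(\alpha)-\psi(\alpha+\nu)|
\le(1-\psi(\nu))\,(\psi(\alpha)+\psi(\alpha+\nu)).
\end{equation}

Let $\Psi_\la$ multiply the component $f_\alpha$ by $\psi(\alpha-\la)$.
Write $U=\sum_\nu D_\nu$ as the sum of its diagonals,
$(D_\nu f)_\alpha=U_{\alpha,\alpha-\nu}f_{\alpha-\nu}$. Then
$\|D_\nu\|\le h(\nu)$ and $\Psi_\la D_\nu=D_\nu\Psi_{\la-\nu}$, whence
\[
U\Psi_\la f=\Psi_\la Uf+\sum_\nu D_\nu(\Psi_\la-\Psi_{\la-\nu})f .
\]
Put $u(\la)=\|\Psi_\la f\|$. The lower bound for $U$ and \eqref{two}
give
\[
u(\la)\le\kappa\|U\Psi_\la f\|
\le\kappa\|\Psi_\la Uf\|+\sum_\nu a(\nu)\big(u(\la)+u(\la-\nu)\big).
\]
Since $\|\Psi_\la Uf\|\le(\psi*|Uf|)(\la)$, we obtain
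\[
u\le\kappa\,\psi*|Uf|+p*u .
\]
Iterate this inequality. The remainder $p^{*n}*u\le\|p\|_1^n\|f\|$
tends to zero, so
\begin{equation}\label{major}
|f|\le u\le c*|Uf|,\qquad c=\kappa\,\psi*\sum_{n\ge0}p^{*n}.
\end{equation}
By \eqref{N}, $c\in\cA$.
\end{proof}

\begin{corollary}\label{matrix}
The following are equivalent:
\begin{itemize}
\item[(i)] $\cA$ is inverse-closed in $\cB(\ell^2)$;
\item[(ii)] $\cC_\cA$ is inverse-closed in $\cB(\ell^2)$;
\item[(iii)] $\cA$ satisfies \eqref{N}.
\end{itemize}
\end{corollary}

\begin{proof}
We have seen that (i) implies (iii). For (iii) $\Rightarrow$ (ii), take
$f=U^{-1}\delta_\mu$ in Theorem~\ref{key}. For (ii) $\Rightarrow$ (i),
note that the inverse of a convolution operator is a convolution
operator, and that convolution with $b$ lies in $\cC_\cA$ exactly when
$b\in\cA$.
\end{proof}

\begin{example}\label{poly}
Condition \eqref{N} is trivial for $\ell^1$. Let $\ell^q_s$, $s\ge0$,
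have the norm $\|\lan\cdot\ran^sa\|_q$. From
$\lan\la_1+\dots+\la_n\ran^s\le n^s\sum_i\lan\la_i\ran^s$ and Young's
inequality we get
\[
\|p^{*n}\|_{\ell^q_s}\le n^{s+1}\,\|p\|_{\ell^q_s}\,\|p\|_1^{n-1}.
\]
Thus \eqref{N} holds for each $\ell^q_s$ that is a convolution algebra
(after rescaling its norm). This includes $\ell^\infty_s$ for $s>2d$.
\end{example}

\section{Almost diagonalization}

\textbf{Amalgam Spaces.} A measurable function $H$ on $\rdd$ belongs to
$W(\cA)$ if the sequence $(\sup_{\la+Q}|H|)_\la$ belongs to $\cA$, and
$\|H\|_{W(\cA)}$ is the norm of that sequence. By Lemma~\ref{l1},
$W(\cA)$ lies in $L^1$ and contains all Gaussians.

A \emph{kernel} is a measurable function $K$ on $X\times X'$, where
each factor is $\La$ or $\rdd$. It is \emph{dominated by} $h\in\cA$ if
\[
|K(w,z)|\le h([w]-[z])\qquad\text{for all }w,z .
\]
We write $\|K\|_\cA$ for the norm of the smallest such $h$. For a
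kernel on $\rdd\times\rdd$ put $H_K(\zeta)=\sup_z|K(z+\zeta,z)|$.

\begin{lemma}\label{kernels}
\begin{itemize}
\item[(i)] If $K$ and $L$ are dominated by $h$ and $k$, then
$K^*(w,z)=\overline{K(z,w)}$ is dominated by $h^*$, and
$KL(w,z)=\int_XK(w,u)L(u,z)\,dm(u)$ is dominated by $h*k$.
\item[(ii)] A kernel on $X\times X$ dominated by $h$ defines an
operator of norm at most $\|h\|_1$ on
$L^2(X)=\bigoplus_\la L^2(X\cap(\la+Q))$. This operator is dominated by
$h$ in the sense of Definition~\ref{block}.
\item[(iii)] A kernel $K$ on $\rdd\times\rdd$ is dominated if and only
if $H_K\in W(\cA)$, and $\|K\|_\cA\asymp\|H_K\|_{W(\cA)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Cells have measure one. So (i) follows by splitting the integral into
cells, and (ii) follows from Schur's test and the Hilbert--Schmidt
bound for each block. For (iii), the difference between $[w-z]$ and
$[w]-[z]$ lies in a fixed finite symmetric set $E\subset\La$. Hence
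each of the two sequences whose norms are compared is at most the
convolution of the other with $\mathbf 1_E\in\cA$.
\end{proof}

Applied to kernels of the form $H(w-z)$, the lemma shows that $W(\cA)$
is closed under convolution and reflection.

\textbf{Symbol Classes.} For the Gaussian $\Phi=W(\vf,\vf)$ on $\rdd$
let $\cG(\sigma)(\zeta)=\sup_{z}|V_\Phi\sigma(z,\zeta)|$.

\begin{definition}[\cite{GR}]
The class $\MA$ consists of all $\sigma\in\cS'(\rdd)$ for which
$\cG(\sigma)\circ j\in W(\cA)$. Its norm is
$\|\cG(\sigma)\circ j\|_{W(\cA)}$.
\end{definition}

\begin{remark}
The width of the Gaussian does not matter. For another Gaussian
$\Phi'$, the standard inequality
$|V_{\Phi'}\sigma|\le\|\Phi\|_2^{-2}\,|V_\Phi\sigma|*|V_{\Phi'}\Phi|$
\cite[Lemma~11.3.3]{book} bounds the new $\cG(\sigma)$ by the old one
convolved with a Gaussian, and the roles can be exchanged. Nor does it
matter that \cite{GR} uses essential suprema. The functions
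$\cG(\sigma)$, $|V_gg|$, and $H_K$ for $K=K^g_T$ are lower
semicontinuous, so their suprema and essential suprema over $\la+Q$
agree.
\end{remark}

Pairing \eqref{cov} with $\sigma$ gives the identity of
\cite[Lemma~3.1]{G06},
\[
|K^\vf_{\sigma^w}(w,z)|
=\big|V_\Phi\sigma\big(\tfrac{w+z}2,\,j(w-z)\big)\big| .
\]
In other words, $\cG(\sigma)\circ j=H_K$ for $K=K^\vf_{\sigma^w}$. By
Lemma~\ref{kernels}(iii),
\begin{equation}\label{dict}
\sigma\in\MA\iff K^\vf_{\sigma^w}\text{ is dominated},\qquad
\|\sigma\|_{\MA}\asymp\|K^\vf_{\sigma^w}\|_\cA .
\end{equation}
From here on we work only with operators and their kernels.

\begin{lemma}\label{window}
If $0\ne g\in L^2$ and $V_gg\in W(\cA)$, then $V_\vf g$ and $V_g\vf$
lie in $W(\cA)$. In particular $g\in M^1_0$.
\end{lemma}

\begin{proof}
Choose a time-frequency shift $\gamma$ of $\vf$ with
$\lan\gamma,g\ran\ne0$. By \eqref{orth},
$|\lan\gamma,g\ran|\,|V_\vf g|\le|V_\vf\gamma|*|V_gg|$, and
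$|V_\vf\gamma|$ is a shifted Gaussian. Finally,
$|V_g\vf(z)|=|V_\vf g(-z)|$.
\end{proof}

\textbf{Almost Diagonalization.} One computation now gives all the
nontrivial implications.

\begin{lemma}\label{transfer}
Let $(g,X)$ be a Parseval pair, and suppose that the restriction $K$ of
$K^g_T$ to $X\times X$ is dominated. Then $T$ is bounded on $L^2(\rd)$,
with $\|T\|\le\|K\|_\cA$. If $V_g\gamma\in W(\cA)$, then $K^\gamma_T$
is dominated on $\rdd\times\rdd$, and
$\|K^\gamma_T\|_\cA\le C_{g,\gamma}\|K\|_\cA$.
\end{lemma}

\begin{proof}
Formula \eqref{repr} says that $T=V_g^*KV_g$. So $T$ is bounded by
Lemma~\ref{kernels}(ii), and \eqref{repr} extends to all
$f,f'\in L^2$. With $f=\pi(z)\gamma$ and $f'=\pi(w)\gamma$ it becomes
\[
K^\gamma_T=G^*KG,\qquad G(u,z)=\lan\pi(z)\gamma,\pi(u)g\ran .
\]
The kernel $G$ is dominated, because $|G(u,z)|=|V_g\gamma(u-z)|$. Now
apply Lemma~\ref{kernels}(i).
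\end{proof}

\begin{theorem}\label{main}
Let $g\ne0$ and $V_gg\in W(\cA)$. For $\sigma\in\cS'(\rdd)$, conditions
{\rm(i)} and {\rm(ii)} below are equivalent. If $(g,\La)$ is a Parseval
pair, they are also equivalent to {\rm(iii)}.
\begin{itemize}
\item[(i)] $\sigma\in\MA$.
\item[(ii)] For some $H\in W(\cA)$ and all $w,z\in\rdd$,
\[|\lan\sigma^w\pi(z)g,\pi(w)g\ran|\le H(w-z).\]
\item[(iii)] For some $h\in\cA$ and all $\la,\mu\in\La$,
\[|\lan\sigma^w\pi(\mu)g,\pi(\la)g\ran|\le h(\la-\mu).\]
\end{itemize}
The norms of the smallest $H$ and the smallest $h$ are equivalent to
$\|\sigma\|_{\MA}$.
\end{theorem}

\begin{proof}
Let $T=\sigma^w$. By \eqref{dict} and Lemma~\ref{kernels}(iii), the
three conditions say, respectively, that $K^\vf_T$, $K^g_T$ and
$K^g_T|_{\La\times\La}$ are dominated. Restriction gives
(ii) $\Rightarrow$ (iii). By Lemma~\ref{window}, we may apply
Lemma~\ref{transfer} as follows.
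\begin{itemize}
\item The pair $(\vf,\rdd)$ and $\gamma=g$ give (i) $\Rightarrow$ (ii).
\item The pair $(g,\La)$ and $\gamma=\vf$ give (iii) $\Rightarrow$ (i).
\item The pair $(|Q|^{1/2}g/\|g\|_2,\rdd)$ and $\gamma=\vf$ give
(ii) $\Rightarrow$ (i).
\end{itemize}
Each step comes with the corresponding norm bound.
\end{proof}

\section{Properties of operators with symbols in $\MA$}

Write $V=V_\vf:L^2(\rd)\to L^2(\rdd,m)$ and $K_T=K^\vf_T$. By
\eqref{dict} and Lemma~\ref{transfer}, the operators with symbols in
$\MA$ are exactly those $T\in\cB(L^2)$ for which $K_T$ is dominated.
The identity is one of them, since $|K_I(w,z)|$ is a Gaussian in $w-z$.
For every bounded $T$, the operator $VTV^*$ is the integral operator
with kernel $K_T$.

\subsection{The Algebra Property}

\begin{theorem}\label{algebra}
With the equivalent norm $\|K_{\sigma^w}\|_\cA$, the class $\MA$ is a
Banach algebra under the product defined by
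$(\sigma\,\sharp\,\tau)^w=\sigma^w\tau^w$.
\end{theorem}

\begin{proof}
Since $V$ is an isometry,
\[
K_{ST}(w,z)=\lan VT\pi(z)\vf,\,VS^*\pi(w)\vf\ran=(K_SK_T)(w,z).
\]
Hence $\|K_{ST}\|_\cA\le\|K_S\|_\cA\|K_T\|_\cA$. For completeness, let
$K_{T_n}$ be dominated by $h_n$, with $\sum\|h_n\|_\cA<\infty$. Then
$\sum T_n$ converges in $\cB(L^2)$. The kernel of $\sum_{n>N}T_n$ is
dominated by $\sum_{n>N}h_n$, which tends to zero in $\cA$.
\end{proof}

\subsection{Boundedness}

Boundedness on $L^2$ is part of Lemma~\ref{transfer}. Now let $(g,\La)$
be a Parseval pair with $V_gg\in W(\cA)$. Let $\cY$ be a solid Banach
space of sequences on $\La$ in which the finitely supported sequences
are dense, and assume $\|a*y\|_\cY\le\|a\|_\cA\|y\|_\cY$. As in
\cite{GR}, $M(\cY)$ is the completion of the span of
$\{\pi(\la)g\}_{\la\in\La}$ in the norm $\|V_gf\|_\cY$, where $V_gf$ is
restricted to $\La$. Let $M(\sigma)$ be the matrix
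$K^g_{\sigma^w}|_{\La\times\La}$.

\begin{theorem}\label{bounded}
If $\sigma\in\MA$, then $\sigma^w$ is bounded on $M(\cY)$, with norm at
most $\|M(\sigma)\|_\cA\le C\|\sigma\|_{\MA}$.
\end{theorem}

\begin{proof}
Let $h\in\cA$ be the smallest sequence dominating $M(\sigma)$, as given
by Theorem~\ref{main}. The frame expansion of $f\in L^2$ gives
\[
|V_g\sigma^wf|=|M(\sigma)V_gf|\le h*|V_gf|\qquad\text{on }\La .
\]
This proves the bound on the space
$\mathcal D=\{f\in L^2:V_gf\in\cY\}$, which contains each $\pi(\la)g$.
It remains to see that the $\pi(\la)g$ span a dense subspace of
$\mathcal D$. For $f\in\mathcal D$, the truncations $y_N$ of $y=V_gf$
converge to $y$ in $\cY$. As $M(1)=V_gV_g^*$ is dominated,
$V_g(V_g^*y_N)=M(1)y_N\to M(1)y=y$ in $\cY$.
\end{proof}

\subsection{Spectral Invariance}

\begin{theorem}\label{inverse}
Let $\cA$ be inverse-closed in $\cB(\ell^2(\La))$. If $\sigma\in\MA$
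and $T=\sigma^w$ is invertible on $L^2(\rd)$, then the symbol of
$T^{-1}$ belongs to $\MA$.
\end{theorem}

\begin{proof}
Extend $T$ to phase space in the usual way, by the identity on the
orthogonal complement of the range of $V$:
\[
U=I+V(T-I)V^* .
\]
Then $UV=VT$, and $U$ has the inverse $I+V(T^{-1}-I)V^*$. Since
$K_{T-I}$ is dominated, $U$ is a dominated operator on
$\bigoplus_\la L^2(\la+Q)$ by Lemma~\ref{kernels}(ii). Let $c\in\cA$ be
the sequence given by Theorem~\ref{key}, and let $k\in\cA$ dominate
$K_I$. The functions $F_z=V\pi(z)\vf=K_I(\cdot,z)$ satisfy
$|F_z|\le k(\cdot-[z])$, in the notation of Definition~\ref{block}.
Hence $|U^{-1}F_z|\le(c*k)(\cdot-[z])$, and
\[
|K_{T^{-1}}(w,z)|=|\lan U^{-1}F_z,F_w\ran|
\le(k^**c*k)([w]-[z]).
\]
So $K_{T^{-1}}$ is dominated, and \eqref{dict} applies.
\end{proof}

By Theorem~\ref{bounded}, $T$ is then invertible on every $M(\cY)$ as
well. By Example~\ref{poly}, Theorem~\ref{inverse} covers Sj\"ostrand's
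class, and also the classes defined by
$\sup_{z,\zeta}|V_\Phi\sigma(z,\zeta)|\lan\zeta\ran^s<\infty$ with
$s>2d$, for which Theorems A--D are stated in the introduction of
\cite{GR}.

\section{Appendix}

Theorem 3.2 of \cite{GR} lists two further criteria for the
inverse-closedness of $\cA$. One concerns the characters of $\cA$. The
other is the Gelfand--Raikov--Shilov (GRS) condition
$\lim_n\omega(n\la)^{1/n}=1$, $\la\in\La$, for
$\omega(\la)=\|\delta_\la\|_\cA$. Both can be compared with \eqref{N}
by standard commutative theory, but the second needs an additional
hypothesis.

\begin{proposition}
\begin{itemize}
\item[(i)] Condition \eqref{N} holds if and only if every character of
$\cA$ is the evaluation of the Fourier series $\widehat a$ at a point.
\item[(ii)] Condition \eqref{N} implies the GRS condition. The converse
holds if the finitely supported sequences are dense in $\cA$.
\end{itemize}
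\end{proposition}

\begin{proof}
Let $r_\cA$ denote the spectral radius in $\cA$. Condition \eqref{N}
holds as soon as $r_\cA(p)\le\|p\|_1$ for all $p\in\cA$.

(i) If all characters are evaluations, then
$r_\cA(p)=\|\widehat p\|_\infty\le\|p\|_1$. Conversely, \eqref{N} and
Corollary~\ref{matrix} give $|\chi(a)|\le\|\widehat a\|_\infty$ for
each character $\chi$. So $\chi$ extends to the continuous functions on
the dual torus, and is a point evaluation.

(ii) Applying \eqref{N} to $r\delta_\la$ gives
$1\le\omega(n\la)=O(r^{-n})$ for each $r<1$. Conversely, the GRS
condition along the vectors $e_i$ gives
$\omega(\la)=O(e^{\varepsilon|\la|})$ for every $\varepsilon>0$. Hence
$r_\cA(q)\le\|q\|_1$ for finitely supported $q$, and
\[
r_\cA(p)\le r_\cA(q)+\|p-q\|_\cA\le\|p\|_1+2\|p-q\|_\cA .
\]
Let $q$ tend to $p$.
\end{proof}

\begin{example}
Without density, the GRS condition is not sufficient. For $k\ge1$ let
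$r_k=(k+1)!$ and $N_k=kr_k$. With $\rho$ as in the proof of
Theorem~\ref{key}, put
\[
v_k(\la)=\exp\min\{\rho(\la)/k,\,N_k\},\qquad
\|a\|_\cA=\sup_k\sum_\la|a(\la)|\,v_k(\la).
\]
Each $v_k$ is even and submultiplicative, so this norm defines a solid
involutive Banach algebra. For every $k$ we have
$\log\omega(\la)\le\max\{\rho(\la)/k,N_k\}$, so the GRS condition
holds.

Let $p=\sum_{i\ge1}e^{-r_i}\delta_{N_ie_1}$. The term
$e^{-r_i}v_k(N_ie_1)$ equals $1$ for $i=k$. It is at most $e^{-i!}$ for
$i\ne k$: use $N_i/k\le r_i-i!$ when $i<k$, and $N_k\le r_i-i!$ when
$i>k$. Thus $p\in\cA$, and $\|2p\|_1<1$. On the other hand,
\[
\|p^{*k}\|_\cA\ge p^{*k}(kN_ke_1)\,v_k(kN_ke_1)\ge e^{-kr_k}e^{N_k}=1 .
\]
The sum $\sum_n(2p)^{*n}$ majorizes $2^kp^{*k}$ for every $k$, so it is
not in $\cA$. Hence $\cA$ is not inverse-closed.
\end{example}

The implication (iv) $\Rightarrow$ (iii) in \cite[Theorem~3.2]{GR}
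therefore fails in the generality stated there. This does not affect
Theorem D, whose hypothesis is inverse-closedness itself.

\end{document}
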